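\documentstyle[aps,preprint]{revtex}

\title{Non-perturbative renormalization of a relativistic Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\maketitle

\begin{abstract}
The relativistic Jaynes-Cummings model of Burgess, Carrington and Kunstatter was originally renormalized at one loop. We remove its ultraviolet cutoff non-perturbatively when the dipole tensor is null. The construction is carried out on the light front in $3+1$ dimensions, at any coupling strength, with no volume cutoff and no truncation of Fock space. The one-loop counterterms are exact, the limiting Hamiltonian is self-adjoint and interacting, and the renormalized perturbation series for its heat semigroup converges at every coupling. For all other dipole tensors we show that the counterterms originally proposed are insufficient, and we give a set which suffices to all orders of perturbation theory.
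\end{abstract}

\section{Introduction}

Much of quantum optics rests on the Hamiltonian of Jaynes and Cummings\cite{jc},
\be
H_{JC}=\Omega\, a^\dagger a+\frac12\omega\sigma_z+g_R(\sigma_+a+a^\dagger\sigma_-),
\label{jc}
\ee
in which a two-level atom exchanges quanta with one mode of the radiation field. A description in real space requires all the modes, and these bring ultraviolet divergences with them. Burgess, Carrington and Kunstatter\cite{bck} proposed a field theory for this purpose. The two levels become two real scalar fields, coupled to the field strength by a constant dipole tensor $\gamma^{\mu\nu}$. They recovered eqn. (\ref{jc}) as a limit and computed the one-loop divergences of the two- and three-point functions. Two new kinds of quadratic counterterm appeared, and they asserted that the model is fully renormalizable once these are included.

In this paper we show that the assertion holds if and only if $\gamma^{\mu\nu}$ is null, meaning that the electric and magnetic transition moments are perpendicular and of equal size. Our main result is that much more is true in that case. With the one-loop counterterms alone, the light-front Hamiltonian converges to a self-adjoint operator as the cutoff is removed. This happens for every value of the coupling, with pair creation and any number of particles included. The coupling is not renormalized, the limit is not a free theory, and perturbation theory in imaginary light-front time has infinite radius of convergence. If $\gamma^{\mu\nu}$ is not null, quartic counterterms are needed already at one loop. We show that with them the model is renormalizable to all orders.

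Non-perturbative results for multi-mode two-level systems have mostly concerned an atom held at rest. For the spin-boson model with form factor $v(k)$ and photon energy $\omega(k)$, a self-energy subtraction removes the cutoff precisely when $v/(1+\omega)$ is square integrable\cite{dm,hlv}; see also ref. \cite{allv}. A point dipole has $v\sim\sqrt\omega$ and lies far outside this class. Beyond the threshold, the known limits are trivial\cite{dm,allv} or involve an infinite wave function renormalization\cite{fhv}. Recoil is included in the Nelson model\cite{nelson,ls} and in the Galilean Lee model\cite{lee}, but there the number of matter particles is conserved. Light-front calculations for cubic scalar interactions truncate Fock space or omit pair creation\cite{hiller,klsv}, and without such a restriction the ordinary cubic Hamiltonian is unbounded below\cite{hiller}. We know of no earlier rigorous removal of the cutoff from a pair-creating light-front Hamiltonian in $3+1$ dimensions on the full Fock space.

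Several of our tools are borrowed. Light-front quantization is due to Dirac\cite{dirac}, and we use it in the form given by Kogut and Soper\cite{ks}. The factorization of the Hamiltonian in section IV belongs to the method of interior-boundary conditions\cite{tt}, as developed by Lampart and Schmidt\cite{ls}. The observation that null couplings restrict counterterms is familiar from Schr\"odinger-invariant deformations of conformal theories\cite{gstv}. The new ingredients are two estimates, in sections V\,A and V\,D, which control the splitting and fusion of arbitrarily many atoms and massless photons.

\section{The action and the null dipole}

We use natural units and the signature $-+++$. The Lagrangian of ref. \cite{bck} is
\be
-{\cal L}=\frac12\sum_{a=1,2}\left[(\partial\phi_a)^2+m_a^2\phi_a^2\right]
+\frac14F_{\mu\nu}F^{\mu\nu}+(\gamma\cdot F)\,\phi_1\phi_2 ,
\label{lag}
\ee
where $\gamma\cdot F=\gamma^{\mu\nu}F_{\mu\nu}$ and $m_2\ge m_1>0$. The two kinds of additional counterterm found there are
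\be
Q^{\mu\nu}\partial_\mu\phi_a\partial_\nu\phi_a ,\qquad (\gamma\cdot F)^2,
\qquad\mbox{where}\quad Q^{\mu\nu}=\gamma^{\mu\alpha}\gamma^\nu{}_\alpha .
\label{extra}
\ee
Write $\gamma^{0i}=\gamma_E^i$ and $\gamma^{ij}=\epsilon^{ijk}\gamma_M^k$. The Lorentz invariants of the dipole tensor are
\be
I_1=\vec\gamma_M^{\,2}-\vec\gamma_E^{\,2},\qquad I_2=\vec\gamma_E\cdot\vec\gamma_M ,
\ee
and the tensor is called null if $I_1=I_2=0$. We assume this until section V\,H.

Let $x^\pm=(x^0\pm x^3)/\sqrt2$, and let boldface denote two-dimensional transverse vectors. After a rotation, any null tensor has the form
\be
\gamma^{\mu\nu}=\frac g2(\ell^\mu n^\nu-n^\mu\ell^\nu),\qquad
\ell^\mu\partial_\mu=\partial_-,\quad n^\mu\partial_\mu=\partial_1 ,
\ee
with $g$ dimensionless. Then $\gamma\cdot F=gF_{-1}$ and $Q^{\mu\nu}=\frac14g^2\ell^\mu\ell^\nu$.

We take $x^+$ as the time and choose the gauge $A_-=0$. Up to a total derivative,
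\be
-\frac14F_{\mu\nu}F^{\mu\nu}=\partial_+A_i\,\partial_-A_i-\frac12(\partial_iA_j)^2
+\frac12(\partial_-A_+-\partial_iA_i)^2 ,
\ee
where $i,j=1,2$. The component $A_+$ does not occur in $\gamma\cdot F$, so its constraint simply removes the last term. The polarization $A_2$ is free and will be left out. Writing $\phi_0=A_1$ and $m_0=0$, and including the terms (\ref{extra}), we are left with
\be
{\cal L}=\sum_{a=0}^2\left[\partial_+\phi_a\partial_-\phi_a-\frac12(\partial_i\phi_a)^2
-\frac12m_a^2\phi_a^2-\kappa_a(\partial_-\phi_a)^2\right]-g\,\phi_1\phi_2\,\partial_-\phi_0 .
\label{lf}
\ee
By the quantum theory we shall mean the standard light-front quantization of eqn. (\ref{lf}), which uses the modes with $p^+>0$.

\section{The Hamiltonian and the Jaynes-Cummings model}

We next write down the Hamiltonian and identify eqn. (\ref{jc}) within it. With $p=(p^+,{\bf p})$, the fields at $x^+=0$ are
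\be
\phi_a=\int_{p^+>0}\frac{d^3p}{\sqrt{16\pi^3p^+}}
\left[a_a(p)e^{-ip^+x^-+i{\bf p}\cdot{\bf x}}+{\rm h.c.}\right],
\ee
where $[a_a(p),a_b^\dagger(q)]=\delta_{ab}\delta^3(p-q)$. The free Hamiltonian and the longitudinal momentum of species $a$ are
\be
H_0=\sum_a\int d^3p\;\varepsilon_a(p)\,a_a^\dagger a_a,\qquad
\varepsilon_a(p)=\frac{{\bf p}^2+m_a^2}{2p^+},\qquad
\Pi_a=\int d^3p\;p^+a_a^\dagger a_a .
\ee
After normal ordering, the $\kappa_a$ terms contribute $\sum_a\kappa_a\Pi_a$.

Since every $p^+$ is positive, the interaction has no term with three creation or three annihilation operators. After the change of phase $a_0\to ia_0$ it equals $g(V+V^\dagger)$, where
\bea
V&=&\sum_{c=0}^2\int d^3p\,d^3q\;v_c(p,q)\,a_c^\dagger(r)\,a_a(p)\,a_b(q),\qquad r=p+q,\nonumber\\
v_c(p,q)&=&\frac{p_\gamma^+}{\sqrt{64\pi^3\,p^+q^+r^+}} .
\label{vertex}
\eea
Here $a<b$ are the two species other than $c$, and $p_\gamma^+$ is the longitudinal momentum of the photon at the vertex. Thus $V$ fuses two particles into one, and $V^\dagger$ splits one into two.

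The term $c=2$ absorbs a photon and raises an atom. It is the multi-mode form of $\sigma_+a$ in eqn. (\ref{jc}). The term $c=1$ is the counter-rotating term $\sigma_-a$, and the term $c=0$ annihilates a pair of atoms into a photon. We keep all three. The non-relativistic reduction of ref. \cite{bck} gives the interaction $(\gamma\cdot F)\sigma_x/2m$ for $m_1\approx m_2\approx m$, and hence eqn. (\ref{jc}) for one resonant mode. In the present case this describes perpendicular electric and magnetic transition moments, each of size $d=|g|/(2\sqrt2\,m)$.

The internal variables of a splitting are
\be
z=\frac{p^+}{r^+},\qquad
{\bf k}=(1-z){\bf p}-z{\bf q}={\bf p}-z{\bf r}=(1-z){\bf r}-{\bf q}.
\label{k}
\ee
We regularize by setting the vertex to zero for $|{\bf k}|>\Lambda$, and denote the resulting kernel and operator by $v_\Lambda$ and $V_\Lambda$. No cutoff is placed on $z$. The Hamiltonian to be studied is
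\bea
H_\Lambda(g)&=&H_0+g(V_\Lambda+V_\Lambda^\dagger)+g^2K_\Lambda,\nonumber\\
K_\Lambda&=&\sum_{c=0}^2\beta_c\ln\frac{\Lambda^2}{\mu_c^2}\;\Pi_c,\qquad
\beta_0=\frac1{32\pi^2},\quad\beta_1=\beta_2=\frac1{96\pi^2}.
\label{ham}
\eea
The three scales $\mu_c>0$ are arbitrary and fix the finite parts of the $\kappa_c$.

\section{The resolvent and its interpretation}

We shall control the theory through the resolvent of $H_\Lambda$. The total longitudinal momentum $\Pi=\sum_a\Pi_a$ is conserved, so it is enough to work in the subspace ${\cal F}_P$ of Fock space on which $\Pi\le P$, for arbitrary finite $P$. This subspace contains states with any number of atoms and photons.

It is convenient to regard a state as a function $\psi(X)$ of a configuration $X$, which is a finite set of particles $(a,p)$. The measure $dX$ on $n$-particle configurations is $d^3p_1\cdots d^3p_n/n!$, summed over species. Then $H_0$ is multiplication by $E(X)=\sum_{(a,p)\in X}\varepsilon_a(p)$. We write $N(X)$ for the number of atoms in $X$.

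A {\em pair} $s\subset Y$ will mean two particles of different species in the configuration $Y$. Let $Y_s$ be the configuration in which this pair has been fused, and let $v(s)$ and ${\bf k}(s)$ be the corresponding vertex and relative momentum. Then
\be
(V_\Lambda^\dagger\psi)(Y)=\sum_{s\subset Y}v_\Lambda(s)\,\psi(Y_s).
\label{split}
\ee
The sum is finite, so it defines a function also for $\Lambda=\infty$. Choosing a pair in $Y$ is the same as choosing a particle in $X=Y_s$ together with a way of splitting it. Therefore
\be
\int dY\sum_{s\subset Y}(\cdots)=\int dX\sum_{(c,r)\in X}\;\int_{0<q^+<r^+}d^3q\;(\cdots).
\label{count}
\ee
Indeed, each side is the integral over the spectators and over the two momenta of the pair, summed over $c$.

Let the spectral parameter $\zeta$ satisfy
\be
|\arg\zeta|\le\frac{3\pi}4,\qquad\lambda\equiv|\zeta|\ge1 ,
\label{sector}
\ee
and put $L=H_0+\zeta$ and $R=L^{-1}$. Multiplying out the brackets verifies the identity\cite{ls}
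\bea
H_\Lambda+\zeta&=&(1+gV_\Lambda R)\,L\,(1+gRV_\Lambda^\dagger)+g^2T_\Lambda,\nonumber\\
T_\Lambda&=&K_\Lambda-V_\Lambda RV_\Lambda^\dagger .
\label{fact}
\eea
The outer factors account for the cloud of virtual pairs around a state. The operator $T_\Lambda$ is an effective interaction, consisting of a splitting followed by a fusion. By eqn. (\ref{split}),
\be
\langle\chi|V_\Lambda RV_\Lambda^\dagger|\psi\rangle=
\int\frac{dY}{E(Y)+\zeta}\sum_{s,s'\subset Y}v_\Lambda(s)v_\Lambda(s')\,\chi^*(Y_{s'})\,\psi(Y_s).
\label{vrv}
\ee
We call the terms with $s=s'$ self-energies, and all the terms with $s\ne s'$ exchange terms. Accordingly we write $T_\Lambda=\Sigma_\Lambda-T^{\rm ex}_\Lambda$, where $\Sigma_\Lambda$ is $K_\Lambda$ minus the self-energies.

To measure these operators we set $E_\lambda=E+\lambda$ and use the norms
\be
\|\psi\|_\nu=\|E_\lambda^{\,\nu}\psi\| .
\ee
The corresponding Hilbert spaces of functions supported in $\Pi\le P$ are denoted by ${\cal F}^\nu$, so that ${\cal F}^{-\nu}$ is dual to ${\cal F}^\nu$. For $x\ge0$ and $|\arg y|\le3\pi/4$ one has
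\be
|x+y|\ge(x+|y|)\cos\frac{3\pi}8\ge\frac13(x+|y|).
\label{third}
\ee
We shall repeatedly use the two bounds
\be
\|R\psi\|_{\nu+1}\le3\|\psi\|_\nu,\qquad
\|\psi\|_\nu\le\lambda^{\nu-\nu'}\|\psi\|_{\nu'}\quad(\nu\le\nu').
\label{scale}
\ee

\section{Non-perturbative renormalizability}

Fix the masses, the scales $\mu_c$, the bound $P$, and an exponent $0<\alpha<1/4$. We choose units with $m_1=1$ and take $\Lambda\ge1$. The letter $C$ denotes constants which depend on the fixed data, but not on $\Lambda$, $\zeta$ or $g$. We shall prove the following statements on ${\cal F}_P$.

\begin{enumerate}
\item[(i)] {\em For every real $g$ there is a self-adjoint operator $H(g)\ge-C(1+g^8)$ such that, for all sufficiently large $\lambda>0$,}
\be
\left\|(H_\Lambda(g)+\lambda)^{-1}-(H(g)+\lambda)^{-1}\right\|\le C\Lambda^{-\alpha}.
\label{main}
\ee
\item[(ii)] {\em For $\tau>0$, every coefficient in the expansion of $e^{-\tau H_\Lambda(g)}$ in powers of $g$ has a limit as $\Lambda\to\infty$. The series formed from these limits converges in operator norm for all complex $g$. For real $g$ its sum is $e^{-\tau H(g)}$.}
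\item[(iii)] {\em For real $g$ the smeared vacuum correlation functions, defined in eqn. (\ref{corr}) below, converge as $\Lambda\to\infty$. For every $g\ne0$ the limits are not Gaussian.}
\end{enumerate}

Throughout the proof we write $\langle{\bf k}\rangle=(1+{\bf k}^2)^{1/2}$ and
\be
\delta=\frac18-\frac\alpha2>0 .
\ee

\subsection{The basic estimate}

Consider a slightly softened version of the splitting operator,
\be
(W\psi)(Y)=\sum_{s\subset Y}v(s)\,\langle{\bf k}(s)\rangle^{-\delta}\,|\psi(Y_s)| .
\ee
We claim that
\be
\|W\psi\|_{-1/2}\le C\|\psi\|_{1/4}.
\label{basic}
\ee

In this subsection we label a pair so that $q$ is the momentum of its atom. If it contains two atoms, $q$ is the momentum with the smaller longitudinal component. The other momentum is $p$. Let $\varepsilon(q)$ be the energy of the selected atom, and give the pair the weight
\be
w(s)=\left\{\begin{array}{ll}
\varepsilon(q)\,p^+/P & \mbox{for a photon and an atom,}\\
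\varepsilon(q)/N(Y) & \mbox{for two atoms.}
\end{array}\right.
\ee
The longitudinal momenta of the photons add up to at most $P$, and an atom has fewer than $N(Y)$ atomic partners. Each kind of pair therefore has total weight at most $E(Y)$, and the Schwarz inequality gives
\be
(W\psi)(Y)^2\le2E(Y)\sum_{s\subset Y}\frac{v(s)^2}{w(s)}\,\langle{\bf k}(s)\rangle^{-2\delta}\,|\psi(Y_s)|^2 .
\ee
We divide by $E_\lambda(Y)$ and integrate, using eqn. (\ref{count}):
\be
\|W\psi\|_{-1/2}^2\le2\int dX\,|\psi(X)|^2\sum_{(c,r)\in X}J_c(r).
\label{sumJ}
\ee
Here $J_c(r)$ is the integral of $v^2\langle{\bf k}\rangle^{-2\delta}/w$ over all splittings of the particle $(c,r)$.

By eqn. (\ref{k}), $-{\bf k}$ is a translate of ${\bf q}$ when $r$ and $q^+$ are fixed. The transverse integrals will thus be bounded by
\be
J=\sup_{\bf y}\int\frac{d^2q}{\langle{\bf q}-{\bf y}\rangle^{2\delta}\,(1+{\bf q}^2)} .
\ee
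This is finite by H\"older's inequality, because $\langle{\bf q}\rangle^{-2\delta}$ belongs to $L^{2/\delta}$ and $(1+{\bf q}^2)^{-1}$ belongs to $L^t$ for every $t>1$. We also have $\varepsilon(q)\ge(1+{\bf q}^2)/2q^+$.

If the parent is an atom, then $p$ is a photon and
\be
64\pi^3\,\frac{v^2}w\le\frac{p^+}{q^+r^+}\cdot\frac{2Pq^+}{p^+(1+{\bf q}^2)}
=\frac{2P}{r^+(1+{\bf q}^2)} .
\ee
Integrating over ${\bf q}$ and over $0<q^+<r^+$ gives $64\pi^3J_c\le2PJ$ for $c=1,2$.

If the parent is a photon, then $p^+\ge r^+/2$ and $N(Y)=N(X)+2$, so that
\be
64\pi^3\,\frac{v^2}w\le\frac{r^+}{p^+q^+}\cdot\frac{2N(Y)q^+}{1+{\bf q}^2}
\le\frac{4(N(X)+2)}{1+{\bf q}^2}.
\ee
Now $0<q^+<r^+/2$, and there are two choices for the species carrying $q$. Hence $64\pi^3J_0\le4(N(X)+2)\,r^+J$.

The sum of $r^+$ over the photons in $X$ is at most $P$, and so eqn. (\ref{sumJ}) becomes
\be
\|W\psi\|^2_{-1/2}\le\frac{3PJ}{16\pi^3}\int dX\,(N(X)+2)\,|\psi(X)|^2 .
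\ee
The number of photons has dropped out. The number of atoms is controlled by the energy, since
\be
N(X)^2\le\Big(\sum_{\rm atoms}p^+\Big)\Big(\sum_{\rm atoms}\frac1{p^+}\Big)\le2P\,E(X).
\label{number}
\ee
Thus $N+2\le CE_\lambda^{1/2}$, which proves eqn. (\ref{basic}).

\subsection{The vertex}

Every particle in a configuration $X$ satisfies
\be
{\bf p}^2\le2P\,E(X).
\label{pbound}
\ee
By eqn. (\ref{k}) we have $|{\bf k}|\le\max(|{\bf p}|,|{\bf q}|)$, so $\langle{\bf k}(s)\rangle\le CE_\lambda(Y)^{1/2}$ for each pair in $Y$. Moreover $0\le v-v_\Lambda\le(|{\bf k}|/\Lambda)^\alpha v$. Pointwise in $Y$, therefore,
\be
|V_\Lambda^\dagger\psi|\le CE_\lambda^{\delta/2}\,W\psi,\qquad
|(V_\infty^\dagger-V_\Lambda^\dagger)\psi|\le C\Lambda^{-\alpha}E_\lambda^{(\alpha+\delta)/2}\,W\psi .
\ee
Since $(\alpha+\delta)/2<1/8$, eqn. (\ref{basic}) yields, for $1\le\Lambda\le\infty$,
\be
\|V_\Lambda^\dagger\psi\|_{-5/8}\le C\|\psi\|_{1/4},\qquad
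\|(V_\infty^\dagger-V_\Lambda^\dagger)\psi\|_{-5/8}\le C\Lambda^{-\alpha}\|\psi\|_{1/4}.
\label{vbound}
\ee
By duality the same bounds hold for $V_\Lambda$ as a map from ${\cal F}^{5/8}$ to ${\cal F}^{-1/4}$.

For finite $\Lambda$ we also have $|V_\Lambda^\dagger\psi|\le(1+\Lambda^2)^{\delta/2}W\psi$, and hence
\be
\|V_\Lambda^\dagger\psi\|_{-1/2}\le C\Lambda^\delta\|\psi\|_{1/4}
\le C\Lambda^\delta\lambda^{-1/4}\|\psi\|_{1/2}.
\label{form}
\ee
As $\lambda$ may be taken arbitrarily large, the cutoff interaction is form bounded relative to $H_0$ with relative bound zero. The counterterm $K_\Lambda$ is bounded on ${\cal F}_P$. By the representation theorem for closed sectorial forms\cite{kato}, eqn. (\ref{ham}) defines an m-sectorial operator for every complex $g$, and $H_\Lambda(g)^\dagger=H_\Lambda(g^*)$. Its domain consists of those $\psi\in{\cal F}^{1/2}$ which eqn. (\ref{ham}) maps into ${\cal F}^0$. This is the precise meaning of $H_\Lambda$.

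\subsection{Self-energies of the atoms and the photon}

In terms of the variables (\ref{k}), we have $d^3q=r^+dz\,d^2k$ and
\bea
v_c^2&=&\frac{\rho_c(z)}{64\pi^3r^+z(1-z)},\qquad\rho_0=1,\quad\rho_1=\rho_2=z^2,\nonumber\\
E(Y)+\zeta&=&\frac{{\bf k}^2+B}{2r^+z(1-z)},
\eea
where $X=Y_s$ and
\be
B=(1-z)m_a^2+zm_b^2+z(1-z)\left[2r^+(E(X)+\zeta)-m_c^2\right].
\label{B}
\ee
By eqn. (\ref{count}), the terms $s=s'$ in eqn. (\ref{vrv}) form a multiplication operator. Each particle $(c,r)\in X$ contributes
\be
\int d^3q\,\frac{v_\Lambda^2}{E(Y)+\zeta}
=\frac{r^+}{32\pi^2}\int_0^1dz\,\rho_c(z)\left[\ln(\Lambda^2+B)-\ln B\right].
\label{loop}
\ee
Since $\int_0^1\rho_c\,dz=32\pi^2\beta_c$, the counterterm cancels $\ln\Lambda^2$ exactly, leaving
\be
\Sigma_\Lambda(X)=\sum_{(c,r)\in X}\frac{r^+}{32\pi^2}\int_0^1dz\,\rho_c(z)
\left[\ln\frac B{\mu_c^2}-\ln\Big(1+\frac B{\Lambda^2}\Big)\right].
\label{sigma}
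\ee
We define $\Sigma_\infty$ by omitting the last logarithm.

We have $2r^+E(X)\ge m_c^2$, and species $b$ is always an atom. Thus $B$ is the sum of a positive multiple of $\zeta$ and a real number not smaller than $z$. It follows that $|\arg B|\le3\pi/4$, so the logarithms are on their principal branch. By eqn. (\ref{third}) we also have $z/3\le|B|\le CE_\lambda(X)$. Consequently
\be
\Big|\ln\frac B{\mu_c^2}\Big|\le C+|\ln z|+\ln E_\lambda(X),\qquad
\Big|\ln\Big(1+\frac B{\Lambda^2}\Big)\Big|\le C\Big(\frac{|B|}{\Lambda^2}\Big)^{\alpha/2}.
\ee
Using $\sum r^+\le P$ once more, we obtain
\be
|\Sigma_\infty|\le C(1+\ln E_\lambda),\qquad
|\Sigma_\infty-\Sigma_\Lambda|\le C\Lambda^{-\alpha}E_\lambda^{\alpha/2}.
\label{sbound}
\ee

As a check on the normalization, take $X$ to be a single upper-level atom and continue to $\zeta=-E(X)-i0$. Then $B$ is negative for $z<z_0=1-m_1^2/m_2^2$. The lowest-order decay rate per unit $x^+$ is $-2g^2\,{\rm Im}\,\Sigma_\infty=g^2r^+z_0^3/48\pi$. For an atom at rest we have $r^+=m_2/\sqrt2$ and $x^+=t/\sqrt2$, and the photon energy is $\omega=m_2z_0/2$. The rate per unit time is then $g^2\omega^3/12\pi m_2^2$. This is the sum of the usual electric and magnetic dipole rates, each equal to $\omega^3d^2/3\pi$ with $d$ as in section III.

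\subsection{Exchange terms}

No counterterm is available for the terms $s\ne s'$, so they must converge by themselves. They do so because one member of $s$ does not belong to $s'$, and is therefore still present in $Y_{s'}$. By eqn. (\ref{k}), $|{\bf k}(s)|$ is at most the transverse momentum of this member plus that of the parent of $s$. The parent is present in $Y_s$. Applying eqn. (\ref{pbound}) to both configurations, and then interchanging $s$ and $s'$, we find
\be
\langle{\bf k}(s)\rangle,\ \langle{\bf k}(s')\rangle\ \le\ C\,M^{1/2},\qquad
M=E_\lambda(Y_s)\,E_\lambda(Y_{s'}).
\ee
Both internal momenta are thus bounded in terms of the external energies. Hence
\be
v(s)v(s')\le CM^\delta\;v(s)\langle{\bf k}(s)\rangle^{-\delta}\;v(s')\langle{\bf k}(s')\rangle^{-\delta}.
\ee
We insert this in eqn. (\ref{vrv}) and take absolute values. All terms are now non-negative, so restoring those with $s=s'$ only increases the sum, which then factorizes. Eqns. (\ref{third}) and (\ref{basic}) give
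\bea
|\langle\chi|T^{\rm ex}_\Lambda|\psi\rangle|
&\le&C\int\frac{dY}{E_\lambda(Y)}\,(WE_\lambda^\delta\chi)(Y)\,(WE_\lambda^\delta\psi)(Y)\nonumber\\
&\le&C\,\|\chi\|_{1/4+\delta}\,\|\psi\|_{1/4+\delta}.
\eea
The integral converges absolutely even for $\Lambda=\infty$, and this defines $T^{\rm ex}_\infty$.

In the difference $T^{\rm ex}_\infty-T^{\rm ex}_\Lambda$, at least one of the two relative momenta exceeds $\Lambda$. We may therefore insert a further factor $C\Lambda^{-\alpha}M^{\alpha/2}$, which raises the index of the norms to $1/4+\delta+\alpha/2=3/8$. Together with eqn. (\ref{sbound}), this shows that for $1\le\Lambda\le\infty$
\be
\|T_\Lambda\psi\|_{-3/8}\le C\|\psi\|_{3/8},\qquad
\|(T_\infty-T_\Lambda)\psi\|_{-3/8}\le C\Lambda^{-\alpha}\|\psi\|_{3/8}.
\label{tbound}
\ee

\subsection{Removal of the cutoff}

We can now invert eqn. (\ref{fact}). Let $g$ be complex and put
\be
\eta=|g|\,\lambda^{-1/8}.
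\ee
By eqns. (\ref{scale}) and (\ref{vbound}), the operator $gRV_\Lambda^\dagger$ has norm at most $C\eta$ on ${\cal F}^{3/8}$. Likewise $gV_\Lambda R$ has norm at most $C\eta$ on ${\cal F}^{-3/8}$. The free resolvent maps ${\cal F}^{-3/8}$ to ${\cal F}^{3/8}$ with norm at most $3\lambda^{-1/4}$. For small $\eta$, geometric series therefore define
\be
D_\Lambda=(1+gRV_\Lambda^\dagger)^{-1}\,R\,(1+gV_\Lambda R)^{-1}
\ee
as a map from ${\cal F}^{-3/8}$ to ${\cal F}^{3/8}$, of norm at most $C\lambda^{-1/4}$. By eqn. (\ref{tbound}), $g^2T_\Lambda D_\Lambda$ has norm at most $C\eta^2$ on ${\cal F}^{-3/8}$. One more geometric series defines
\be
G_\Lambda(\zeta)=D_\Lambda\,(1+g^2T_\Lambda D_\Lambda)^{-1},\qquad1\le\Lambda\le\infty .
\label{G}
\ee
The smallness of $\eta$ is no restriction on the coupling. It only requires
\be
\lambda\ge\lambda_0(g)\equiv C_0(1+|g|^8),
\label{l0}
\ee
with a constant $C_0\ge1$ independent of $\Lambda$.

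As a map from ${\cal F}^{-3/8}$ to ${\cal F}^{3/8}$, the difference $G_\Lambda-R$ has norm at most $C\eta\lambda^{-1/4}$. To compare $G_\Lambda$ with $G_\infty$ we change one factor at a time, using $A^{-1}-A'^{-1}=A^{-1}(A'-A)A'^{-1}$. The second bounds in eqns. (\ref{vbound}) and (\ref{tbound}) then give $C\eta\lambda^{-1/4}\Lambda^{-\alpha}$. By eqn. (\ref{scale}), passing to the ordinary operator norm gains a factor $\lambda^{-3/4}$. Thus
\be
\|G_\Lambda-R\|\le\frac{C\eta}\lambda,\qquad
\|G_\Lambda-G_\infty\|\le\frac{C\eta}\lambda\,\Lambda^{-\alpha}.
\label{gbound}
\ee

We must check that $G_\Lambda$ is the resolvent when $\Lambda$ is finite. For $f\in{\cal F}^0$ put $\psi=G_\Lambda f$. Eqn. (\ref{G}) says that $\psi=D_\Lambda(f-g^2T_\Lambda\psi)$, or
\be
u\equiv\psi+gRV_\Lambda^\dagger\psi=R\,(1+gV_\Lambda R)^{-1}(f-g^2T_\Lambda\psi)\ \in\ {\cal F}^{5/8}.
\label{ibc}
\ee
This holds also for $\Lambda=\infty$. For finite $\Lambda$, the first inequality in eqn. (\ref{form}) shows that $RV_\Lambda^\dagger\psi\in{\cal F}^{1/2}$, and so $\psi\in{\cal F}^{1/2}$. Eqn. (\ref{ibc}) can be written as $(L+gV_\Lambda)u+g^2T_\Lambda\psi=f$. Since $V_\Lambda$ is defined on ${\cal F}^{1/2}$, we may substitute the two terms of $u$ separately, and we obtain $(H_\Lambda+\zeta)\psi=f$. Hence $H_\Lambda+\zeta$ is onto. The same argument with $g^*$ and $\zeta^*$ shows that its adjoint is onto, so it is also one-to-one. Therefore $G_\Lambda=(H_\Lambda+\zeta)^{-1}$.

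Now take $g$ real. As a norm limit of resolvents, $G_\infty$ obeys
\be
G_\infty(\zeta)-G_\infty(\zeta')=(\zeta'-\zeta)\,G_\infty(\zeta)\,G_\infty(\zeta'),
\label{resid}
\ee
and it is self-adjoint for real $\zeta$. By eqn. (\ref{resid}) its kernel does not depend on $\zeta$. By the first bound in eqn. (\ref{gbound}), $\lambda G_\infty(\lambda)f\to f$ as $\lambda\to+\infty$ for every $f$, so the kernel is zero. It follows that
\be
H=G_\infty(\lambda)^{-1}-\lambda
\ee
is densely defined and self-adjoint. Eqn. (\ref{resid}) shows that $G_\infty(\zeta)=(H+\zeta)^{-1}$ for all admissible $\zeta$. In particular $H$ has no spectrum in $(-\infty,-\lambda_0]$. The second bound in eqn. (\ref{gbound}) gives eqn. (\ref{main}), and statement (i) is proved.

The limit commutes with the total momenta, since every $H_\Lambda$ does. The operators obtained for different $P$ agree on the smaller subspace. Taking the direct sum over the shells $j-1<\Pi\le j$, $j=0,1,2,\ldots$, we obtain a single self-adjoint Hamiltonian on the whole of Fock space. It annihilates the Fock vacuum $|0\rangle$.

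\subsection{Convergence of perturbation theory}

Fix any $g_0>0$. Let $\Gamma$ be the boundary of the region $|\arg\zeta|\le3\pi/4$, $|\zeta|\ge\lambda_0(g_0)$, oriented upwards. For $|g|\le g_0$ the resolvent exists throughout this region and has norm at most $C/|\zeta|$. Hence\cite{kato}
\be
e^{-\tau H_\Lambda(g)}=\frac1{2\pi i}\int_\Gamma d\zeta\;e^{\tau\zeta}\,G_\Lambda(\zeta),\qquad\tau>0 .
\label{heat}
\ee
The exponential decays along both rays of $\Gamma$. The geometric series in eqn. (\ref{G}) converge uniformly on $\Gamma$, so the integral is analytic in $g$ for $|g|<g_0$. By eqn. (\ref{gbound}) it converges in norm as $\Lambda\to\infty$, uniformly on this disc.

Since $g_0$ is arbitrary, the limit is an entire function of $g$. For real $g$ it equals $e^{-\tau H(g)}$, by the spectral theorem. By Cauchy's formula its Taylor coefficients are the limits of those of eqn. (\ref{heat}). This proves statement (ii).

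\subsection{The limit is interacting}

Let $h(p)$ be square integrable, with $p^+$ confined to a compact subset of $(0,\infty)$. The Schwarz inequality gives
\be
\|a_c(h)\psi\|\le\|h/\sqrt{p^+}\|\;\|\Pi^{1/2}\psi\| .
\ee
The smeared operators $a_c(h)$ and $a_c^\dagger(h)$ are therefore bounded on each ${\cal F}_P$, and they change $\Pi$ by a bounded amount. They are the positive and negative frequency parts of the smeared fields. For such operators $O_1,\ldots,O_n$, consider the correlation functions
\be
\langle0|\,O_1\,e^{-\tau_1H_\Lambda}\,O_2\cdots e^{-\tau_{n-1}H_\Lambda}\,O_n\,|0\rangle ,
\label{corr}
\ee
with each $\tau_j$ positive or purely imaginary. All the intermediate states lie in a single ${\cal F}_P$.

For positive $\tau_j$ these functions converge by the previous subsection, and their limits are entire in $g$. Imaginary $\tau_j$ corresponds to real light-front time. There they converge because resolvent convergence of self-adjoint operators implies strong convergence of the unitary groups\cite{kato}. The limits are given by eqn. (\ref{corr}) with $H$ in place of $H_\Lambda$, and no rescaling of the fields is needed.

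It remains to show that the coupling has not been screened away. Let $g\ne0$ be real and let $\lambda\ge\lambda_0(g)$. Take a non-zero one-particle state $f=a_c^\dagger(h)|0\rangle$ and put $\psi=(H+\lambda)^{-1}f$. Since $\langle f|\psi\rangle>0$, the one-particle component $\psi_c$ is not zero. The two-particle component of eqn. (\ref{ibc}) at $\Lambda=\infty$ reads
\be
\psi_{ab}(p,q)=u_{ab}(p,q)-g\,\frac{v_c(p,q)\,\psi_c(p+q)}{\varepsilon_a(p)+\varepsilon_b(q)+\lambda}.
\label{tail}
\ee
The first term on the right has finite norm $\|\cdot\|_{1/2}$. The square of this norm for the second term is $g^2\int d^3r\,|\psi_c(r)|^2$ times the integral (\ref{loop}) with $\Lambda=\infty$, and it is infinite. The two terms cannot cancel, so $\psi_{ab}\ne0$. (A comparison of singularities of this kind is used for the Nelson model in ref. \cite{ls}.)

There are therefore smearing functions $h'$ and $h''$ for which
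\be
\int_0^\infty d\tau\,e^{-\lambda\tau}\,
\langle0|\,a_a(h')\,a_b(h'')\,e^{-\tau H}\,a_c^\dagger(h)\,|0\rangle\ne0 .
\ee
The one-point functions vanish, so in a Gaussian theory all three-point functions would vanish too. This proves statement (iii). Eqn. (\ref{tail}) also shows that the singular part of the two-particle amplitude is governed by the bare coupling $g$ itself.

\subsection{Renormalizability for a general dipole}

We finally drop the null condition. In this subsection we work in ordinary covariant perturbation theory.

The photon enters the vertices only through $\gamma\cdot F$. After Wick rotation this field has the gauge-independent propagator
\be
U(k)=\frac{4\,Q^{\mu\nu}k_\mu k_\nu}{k^2},
\ee
where $k$ is now a four-momentum. Consider the constant background $\phi_2=\overline\phi$, $\phi_1=A_\mu=0$. Integrating out the photon and then $\phi_1$ gives the one-loop effective potential
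\be
{\cal V}(\overline\phi)=\frac12\int\frac{d^4k}{(2\pi)^4}
\ln\left[k^2+m_1^2-\overline\phi^{\,2}U(k)\right]+{\rm const},
\ee
understood as a series in $\overline\phi$. Its quartic term is $-\frac14\overline\phi^{\,4}\int d^4k\,(2\pi)^{-4}\,U^2/(k^2+m_1^2)^2$.

A non-null tensor has a frame in which $\vec\gamma_E$ and $\vec\gamma_M$ are parallel. In that frame $Q^\mu{}_\nu$ is diagonal, with eigenvalues $-\vec\gamma_E^{\,2}$ and $\vec\gamma_M^{\,2}$, each occurring twice. Hence
\be
{\rm tr}\,Q=2I_1,\qquad Q^2=I_1Q+I_2^2,\qquad{\rm tr}\,Q^2=2I_1^2+4I_2^2 ,
\label{Q}
\ee
and by continuity these identities hold for all $\gamma$. Symmetric integration replaces $U^2$ by
\be
\frac{16}{24}\left[({\rm tr}\,Q)^2+2\,{\rm tr}\,Q^2\right]=\frac{16}3(I_1^2+I_2^2).
\ee
The effective potential thus contains the divergence
\be
{\cal V}_{\rm div}=-\frac{I_1^2+I_2^2}{12\pi^2}\;\overline\phi^{\,4}\,\ln\frac{\Lambda^2}{m_1^2}.
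\label{quartic}
\ee
It comes from a box graph which was not considered in ref. \cite{bck}, and no term in eqn. (\ref{lag}) or (\ref{extra}) can absorb it. It vanishes only when $\gamma$ is null. In particular it is present for a purely electric dipole.

Adding the three couplings $\phi_1^4$, $\phi_2^4$ and $\phi_1^2\phi_2^2$ repairs this to all orders. To see it, treat the terms (\ref{extra}) as insertions. The propagator $U$ is homogeneous of degree zero, so $\gamma\cdot F$ counts as a field of dimension two, and every vertex has dimension at most four. A one-particle irreducible graph with $n$ external atomic legs and $n'$ external factors $\gamma\cdot F$ therefore has superficial degree of divergence at most
\be
4-n-2n' .
\ee
We invoke the standard theorem that, once subdivergences are subtracted, the divergence of a graph is a polynomial in its external momenta of degree at most the superficial degree\cite{collins}.

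The action is unchanged when any two of $\phi_1$, $\phi_2$ and $A_\mu$ change sign. Apart from a constant, the only possible counterterms are then
\be
\phi_a^2,\qquad Z_a^{\mu\nu}\partial_\mu\phi_a\partial_\nu\phi_a,\qquad(\gamma\cdot F)^2,\qquad
(\gamma\cdot F)\phi_1\phi_2,\qquad\phi_a^2\phi_b^2 .
\label{list}
\ee
With a covariant regulator, $Z_a^{\mu\nu}$ is at each order a symmetric tensor built polynomially from $\gamma$ and the metric. Such a tensor is a combination of even matrix powers of $\gamma$, that is, of powers of $Q$. By eqn. (\ref{Q}) it reduces to a combination of the metric and $Q$. Every term in eqn. (\ref{list}) is therefore already in the enlarged Lagrangian, which is renormalizable to all orders. The Maxwell term needs no counterterm, and $\gamma^{\mu\nu}$ is renormalized only by an overall factor.

This also provides a covariant check on the light-front result. Suppose that $\gamma$ is null and the quartic couplings are absent. Then every scalar of positive degree in $\gamma$ vanishes, and $Q^2=0$. The only divergences allowed in eqn. (\ref{list}) are the terms (\ref{extra}) at order $\gamma^2$, in agreement with eqn. (\ref{ham}).

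\section{Conclusions}

The counterterms proposed in ref. \cite{bck} renormalize the relativistic Jaynes-Cummings model if and only if its dipole tensor is null. In that case they do so beyond perturbation theory. The cutoff can be removed at any coupling, leaving a unitary, interacting dynamics on Fock space. The bare parameters which achieve this obey
\be
\Lambda\frac{dg}{d\Lambda}=\Lambda\frac{dm_a}{d\Lambda}=0,\qquad
\Lambda\frac{d\kappa_0}{d\Lambda}=\frac{g^2}{16\pi^2},\qquad
\Lambda\frac{d\kappa_{1,2}}{d\Lambda}=\frac{g^2}{48\pi^2},
\ee
with no higher corrections, and there is no Landau pole. The reason is that the derivative in the dipole vertex measures a momentum which is both positive and conserved. It cannot grow inside a loop, and its sum over all photons is bounded. For the remaining dipole tensors our result is perturbative: three quartic couplings complete the model to all orders.

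The construction has definite limits. It uses light-front quantization without zero modes, and we have not proved equivalence to an equal-time quantization. Our lower bound on $H$ depends on $P$. The vacuum cannot decay, because it is the only state with $\Pi=0$, but we do not claim that the laboratory energy $(H+\Pi)/\sqrt2$ is bounded below on the whole of Fock space; classically it is not. Finally, any fixed $\gamma^{\mu\nu}$ breaks Lorentz invariance, and the $\kappa_a$ deform the bare light cones. We therefore make no claim about microcausality or the Wightman axioms.

Natural next problems are the scattering theory of $H$, the description of the upper level as a resonance beyond lowest order, and the inclusion of cavity walls.

\end{document}
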